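\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{Tempered seminorms and archimedean places}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of Paugam's extension of
Ostrowski's theorem: a tempered power-multiplicative seminorm is
pre-archimedean and, if $|2|>1$, it induces the usual archimedean place
of $\Z$. The proof consists of two applications of one estimate on digit
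expansions. We then deduce his classification of the archimedean points
of the harmonious affine line.
\end{abstract}

\tableofcontents

\section*{Introduction}
Real absolute values and Krull valuations are two ways of measuring the
elements of a ring. To build a geometry that contains both, Paugam
\cite{Paugam} lets a seminorm take its values in any totally ordered
semifield. The classical arguments often end by extracting an $s$-th root
and letting $s$ grow, which has no meaning in such a semifield. He replaces
this step by an axiom called tempered growth.

The main theorem of \cite{Paugam}, which is Theorem 1 both there and here,
shows that this axiom is enough to recover Ostrowski's dichotomy, even for
seminorms that are only power-multiplicative. Such a seminorm satisfies
$$|a+b|\leq \max(|2|,1)\cdot\max(|a|,|b|),$$
and if $|2|>1$, then for all natural numbers $k,l,m$,
$$|k|\,|l|\leq |m|\iff kl\leq m.$$

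The method of expanding a high power in a given base goes back to Ostrowski
\cite{Ostrowski} and Artin \cite{Artin}. A recent version, for multiplicative
seminorms with values in the upper reals, is due to Ng and Vickers
\cite{Ng-Vickers}. The only earlier proof that we know in the present
generality is Paugam's. Following Artin, he bounds the value of one integer
by a power of the value of another, with an exponent given by logarithms.
He treats the cases $|2|\leq 1$ and $|2|>1$ separately. In the second one,
he shows that the seminorm is increasing on $\N$, and then turns to its
injectivity and its multiplicativity, using rational approximations of a
quotient of logarithms for both.

Our simplification is to expand \emph{two} powers in the same base. If
$kl\leq m$, the leading exponents of $k^s$ and $l^s$ in base $m$ add up to at
most $s$, and this gives $|k|\,|l|\leq\max(1,|m|)$ at once. Monotonicity and
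multiplicativity become special cases of one inequality, and logarithms and
their approximations disappear. The pre-archimedean inequality needs no
preparation and no case distinction either: it is enough to write the
binomial coefficients in base $2$.

Section 1 recalls the definitions. Section 2 proves the main theorem from
these definitions alone. In Section 3, we use it to shorten the proof of the
other theorem of \cite{Paugam}, on the archimedean points of the affine line.
That section quotes one classical fact on real valued absolute values, which
the original proof also needs.

Rings and semirings are commutative and have a unit, and $0\in\N$.

\section{Halos and seminorms}
The notions of this section are those of \cite{Paugam}.

\subsection{Tempered growth}
\begin{definition}
A halo is a semiring with a partial order for which sum and product are
non-decreasing in each variable. It is an aura if it is a semifield, and it
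is positive if $0<1$. It has tempered growth if $x\leq 1$ whenever there is a
non-zero $P\in\N[X]$ such that $x^s\leq P(s)$ for all $s\in\N$.
\end{definition}

From now on, $R$ is a positive totally ordered aura. Its least element is
$0$, its non-zero elements form a totally ordered group, and the natural map
$\N\to R$ is non-decreasing. When $R$ has tempered growth, we use it in the
following form, for $x,y\in R$ and $P\in\N[X]$:
\begin{equation}
\label{tempered}
x^s\leq P(s)\,y^s\ \textrm{ for all }s\geq 1\quad\Longrightarrow\quad x\leq y.
\end{equation}
Indeed, take $s=1$ if $y=0$, and otherwise apply the definition to $x/y$ and
$P+1$.

\subsection{Seminorms and places}
\begin{definition}
A seminorm on a ring $A$ is a map $|.|:A\to R$ such that
$$|0|=0,\quad |1|=1,\quad |a+b|\leq|a|+|b|,\quad |ab|\leq|a|\,|b|.$$
It is multiplicative if the last inequality is always an equality,
power-multiplicative if $|a^s|=|a|^s$ for all $a\in A$ and $s\in\N$, and
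tempered if $R$ has tempered growth.
\end{definition}

An integer is read in $A$ when it stands between bars, and in $R$ when it is
compared with or multiplied by a value. Thus $|k|\leq k$ for $k\in\N$. If
$|.|$ is power-multiplicative, then $|-1|^2=1$, hence $|-1|=1$. This gives
$|-a|\leq|a|$ for all $a$, and so $|-a|=|a|$.

\begin{definition}
Two seminorms $|.|_1$ and $|.|_2$ on $A$ are multiplicatively equivalent if,
for all $a,b,c\in A$,
$$|a|_1\,|c|_1\leq|b|_1\iff |a|_2\,|c|_2\leq|b|_2.$$
The equivalence classes are called the places of $A$.
\end{definition}

\section{The tempered Ostrowski theorem}
We can now state and prove the main result.

\begin{theorem}[Paugam]
\label{main}
Every tempered power-multiplicative seminorm $|.|:A\to R$ on a ring $A$ is
pre-archimedean, that is,
$$|a+b|\leq\max(|2|,1)\cdot\max(|a|,|b|)\quad\textrm{for all }a,b\in A.$$
When $|2|>1$, the seminorm that it induces on $\Z$ is multiplicatively
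equivalent to the usual absolute value $|.|_\infty:\Z\to\Q_+$.
\end{theorem}
\begin{proof}
For an integer $m\geq 2$, put $c_m=\max(1,|m|)$. An integer
$0\leq n<m^{r+1}$ can be written $\sum_{i=0}^r d_im^i$ with digits
$0\leq d_i<m$. Since $|d_i|\leq m$, we have
\begin{equation}
\label{digits}
|n|\leq m(r+1)\,c_m^r\qquad\textrm{for }0\leq n<m^{r+1}.
\end{equation}

We first apply this in base $2$ to the integers $\binom{s}{i}\leq 2^s$:
$$
|a+b|^s=|(a+b)^s|\leq\sum_{i=0}^s\left|\binom{s}{i}\right||a|^i|b|^{s-i}
\leq 2(s+1)^2\bigl(c_2\max(|a|,|b|)\bigr)^s.
$$
By \eqref{tempered}, the seminorm is pre-archimedean.

Now let $k,l\geq 1$ and $m\geq 2$ be integers with $kl\leq m$. Given
$s\geq 1$, define $i,j\in\N$ by $m^i\leq k^s<m^{i+1}$ and
$m^j\leq l^s<m^{j+1}$. Then $m^{i+j}\leq(kl)^s\leq m^s$, so $i+j\leq s$, and
\eqref{digits} gives
$$(|k|\,|l|)^s=|k^s|\,|l^s|\leq m^2(s+1)^2c_m^s.$$
By \eqref{tempered}, we get $|k|\,|l|\leq c_m$. Suppose that $|2|>1$. The case
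$(k,l)=(2,1)$ shows that $c_m>1$, which means that $c_m=|m|$. Thus, for all
$k,l,m\in\N$,
\begin{equation}
\label{key}
kl\leq m\quad\Longrightarrow\quad|k|\,|l|\leq|m|,
\end{equation}
the cases $kl=0$ and $m\leq 1$ being trivial.

If instead $kl>m$, choose $s\geq 1$ with $2m^s\leq(kl)^s$. By \eqref{key}, we
have $1\leq|kl|$ and $|2|\,|m|^s\leq|kl|^s$. Since $|2|>1$, this forces
$|m|<|kl|\leq|k|\,|l|$. So \eqref{key} is an equivalence. As $|-n|=|n|$, this
is exactly multiplicative equivalence with $|.|_\infty$.
\end{proof}

\begin{remark}
Taking $m=kl$ in \eqref{key} shows that $|.|$ is multiplicative on $\Z$ when
$|2|>1$. This also repairs the last step of the proof in the arXiv text of
\cite{Paugam}. That step uses the inequality $|m|^q|n|^q\leq|n|^{p+q}$ for
$m>n>1$ and $\log n/\log m<p/q<1$, which fails for the usual absolute value:
for $(m,n,p,q)=(3,2,2,3)$ it reads $216\leq 32$.
\end{remark}

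\section{Archimedean points of harmonious spectra}
The multiplicative harmonious spectrum of a ring is the set of its tempered
multiplicative places. We now describe the points with $|2|>1$, first for a
field and then for $\bar{\Q}[X]$. We use the following classical theorem of
Ostrowski (see \cite{Neukirch}, Chap.~II, Theorem 4.2, applied to the
completion).
\begin{quote}
If a real valued absolute value on a field $F\supset\Q$ is the usual one on
$\Q$, then it is induced from the complex modulus $|.|_\C$ by an embedding
$F\to\C$.
\end{quote}

\subsection{Archimedean places of a field}
Let $|.|:K\to R$ be a tempered multiplicative seminorm on a field, with
$|2|>1$. By Theorem \ref{main}, $K$ contains $\Q$ and $r\mapsto|r|$ is
strictly increasing on $\Q_{>0}$.

\begin{definition}
An element $f\in K$ is finite (resp.\ infinitesimal) if $|f|\leq|r|$ for some
(resp.\ every) $r\in\Q_{>0}$. We write $\Oc$ for the set of finite elements.
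\end{definition}

A non-zero element is thus finite if and only if its inverse is not
infinitesimal.

\begin{proposition}
\label{field}
The set $\Oc$ is a ring that contains all elements of $K$ algebraic over
$\Q$. There is a ring morphism $\phi:\Oc\to\C$, whose kernel is the set of
infinitesimal elements, such that
\begin{equation}
\label{ball}
|f|\leq 1\iff f\in\Oc\textrm{ and }|\phi(f)|_\C\leq 1.
\end{equation}
\end{proposition}
\begin{proof}
The letters $r,t$ denote positive rationals. If $|f|\leq|r|$ and
$|g|\leq|t|$, then $|fg|\leq|rt|$ and
$$|f+g|^s\leq\sum_{i=0}^s\left|\binom{s}{i}r^it^{s-i}\right|\leq(s+1)\,|r+t|^s,$$
so that $|f+g|\leq|r+t|$ by \eqref{tempered}. Hence $\Oc$ is a ring, on which
the real valued function
$$N(f)=\inf\{r:\ |f|\leq|r|\}$$
is subadditive and submultiplicative. It is even multiplicative, because
$r<N(f)$ and $t<N(g)$ imply $|fg|>|rt|$, hence $N(fg)\geq rt$. It is the usual
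absolute value on $\Q$, and it vanishes exactly on the infinitesimal elements.
The theorem quoted above, applied to the fraction field of $\Oc/\ker N$, gives
$\phi:\Oc\to\C$ with $N=|\phi(.)|_\C$.

If $|f|\leq 1$, then $f\in\Oc$ and $N(f)\leq 1$. Conversely, if $N(f)\leq 1$,
then $N(f^s)<2$ for all $s$. Thus $|f|^s\leq|2|\leq 2$, and $|f|\leq 1$ by
\eqref{tempered}. This proves \eqref{ball}.

Finally, if an algebraic element $\alpha$ were not finite, then
$\phi(1/\alpha)$ would be zero. This is impossible, since $\phi$ is injective
on the field $\Q[1/\alpha]\subset\Oc$.
\end{proof}

\begin{remark}
\label{unit-ball}
A multiplicative place of a field is determined by the set
$\{f:|f|\leq 1\}$. Indeed, $|a|\,|c|\leq|b|$ means $|ac/b|\leq 1$ if $b\neq 0$,
and $ac=0$ if $b=0$.
\end{remark}

\subsection{The affine line}
Let $S=\{0\}\cup(\R_{>0}\times q^\Z)$, where the group is ordered
lexicographically with $q$ infinitely small: $\rho q^e\leq 1$ means that
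$e>0$, or that $e=0$ and $\rho\leq 1$. Two terms with the same exponent are
added by adding their coefficients, and otherwise their sum is the larger
one. Only the product and the order of $S$ matter for multiplicative
equivalence. Given an embedding $\bar{\Q}\subset\C$ and $a\in\bar{\Q}$, put
$$
\Bigl|\sum_{i=e}^n a_i(X-a)^i\Bigr|_{2,a}=|a_e|_\C\,q^e,
\qquad
\Bigl|\sum_{i=0}^n a_iX^i\Bigr|_{2,\infty}=|a_n|_\C\,q^{-n},
$$
where $a_e\neq 0$ in the first formula and $a_n\neq 0$ in the second. In the
second formula, our $q^{-1}$ is the infinitely large $q$ of \cite{Paugam}.

\begin{definition}
A seminorm on $\bar{\Q}[X]$ is upper (resp.\ lower) bounded if each non-zero
polynomial $P$ satisfies $|P|\leq|r|$ (resp.\ $|P|\geq|r|$) for some
$r\in\Q^*$.
\end{definition}

\begin{theorem}[Paugam]
\label{line}
Let $|.|$ be a tempered multiplicative seminorm on $\bar{\Q}[X]$ with $|2|>1$.
For a suitable embedding $\bar{\Q}\subset\C$, one of the following holds,
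equivalence being understood in the multiplicative sense.
\begin{enumerate}
\item The kernel is non-zero, and $|.|$ is equivalent to $P\mapsto|P(a)|_\C$
for some $a\in\bar{\Q}$.
\item The kernel is zero, $|.|$ is upper and lower bounded, and it is
equivalent to $P\mapsto|P(a)|_\C$ for some $a\in\C\setminus\bar{\Q}$. In
particular, its place has an $\R_+$-valued representative and extends to
$\C[X]$.
\item The kernel is zero, $|.|$ is upper but not lower bounded, and it is
equivalent to $|.|_{2,a}$ for some $a\in\bar{\Q}$.
\item The kernel is zero, $|.|$ is lower but not upper bounded, and it is
equivalent to $|.|_{2,\infty}$.
\end{enumerate}
\end{theorem}
\begin{proof}
The kernel is a prime ideal. If it is $(X-a)$, the triangle inequality gives
$|P|=|P(a)|$ for all $P$. Proposition \ref{field} for $K=\bar{\Q}$ and Remark
\ref{unit-ball} then give case 1.

Otherwise the kernel is zero, and $|P/Q|=|P|/|Q|$ extends the seminorm to
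$K=\bar{\Q}(X)$. Take $\phi:\Oc\to\C$ from Proposition \ref{field} and use it
to embed $\bar{\Q}\subset\Oc$ in $\C$. Being upper bounded now means that all
polynomials are finite, and being lower bounded means that no non-zero
polynomial is infinitesimal.

Suppose that $X$ is finite and that $a=\phi(X)$ is transcendental. Every
non-zero polynomial $P$ is finite with $\phi(P)=P(a)\neq 0$, so $1/P$ is
finite too. Hence $\Oc=K$ and $\phi$ is evaluation at $a$. By \eqref{ball} and
Remark \ref{unit-ball}, we are in case 2.

Two possibilities remain. Put $T=X-a$ if $X$ is finite and
$a=\phi(X)\in\bar{\Q}$, and put $T=1/X$ if $X$ is not finite. In both cases,
$K=\bar{\Q}(T)$ and $\phi(T)=0$. Write $f\in K^*$ as
$$f=c\,T^e\,\frac{U(T)}{V(T)},\qquad c\in\bar{\Q}^*,\quad e\in\Z,$$
where $U$ and $V$ are polynomials with constant term $1$. The elements $U(T)$
and $V(T)$ have image $1$ under $\phi$, so they are units of $\Oc$. It follows
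that $f$ is infinitesimal if $e>0$, finite with $\phi(f)=c$ if $e=0$, and not
finite if $e<0$. By \eqref{ball},
$$|f|\leq 1\iff|c|_\C\,q^e\leq 1,$$
so $|.|$ is equivalent to $f\mapsto|c|_\C\,q^e$ by Remark \ref{unit-ball}. For
a non-zero polynomial $f$, the exponent $e$ is the order of vanishing at $a$
if $T=X-a$, and it is $-\deg f$ if $T=1/X$. This gives cases 3 and 4
respectively, including the assertions on boundedness.
\end{proof}

\section*{Acknowledgments}
Both theorems, and the idea of replacing roots and limits by tempered growth,
are Paugam's. The digit estimate \eqref{digits} and the binomial power trick
are classical \cite{Ostrowski,Artin}. The passage from a ring of finite
elements to an absolute value on its residue field goes back to Weil
\cite{Weil}, and it is developed under the name of pseudo-absolute values in
\cite{Sedillot} and \cite{GVF}. The use of tempered growth in \eqref{ball}
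corresponds to Huber's separatedness condition, reported in \cite{Paugam},
Section 3.2.

\end{document}
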